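\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pd}{\partial}
\begin{document}
\title[Instability of vortex solitons]{A short proof of the instability of
vortex solitons for 2D focusing NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider vortex solitons $e^{i(m\theta+\omega t)}\phi_{\omega,m}(r)$ with
$\phi_{\omega,m}>0$ of
$$iu_t+\Delta u+|u|^{p-1}u=0,\quad x\in\R^2.$$
Mizumachi proved that for every $p>1$ they are linearly unstable once $m$ is
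large. We give a short proof which treats all $p>1$ at once. A Pohozaev
identity shows that $\phi_{\omega,m}$ is a single ring whose section tends to
the 1D soliton. The intermediate value theorem, applied to a Birman--Schwinger
operator, gives an unstable eigenvalue in the limit, and the maximum modulus
principle shows that it persists.

The proof needs neither the radius of the ring nor a rate of convergence.
We recover both afterwards, and find that the mode $e^{i(m+j)\theta}v(r)$ is
unstable for large $m$ whenever $j/m$ stays in a compact subset of
$(0,(p+3)/2)$.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
This paper concerns the focusing nonlinear Schr\"odinger equation
\begin{equation}
\label{eq:NLS}
iu_t+\Delta u+|u|^{p-1}u=0\quad\text{for $(x,t)\in\R^2\times\R$,}
\end{equation}
with $p>1$. A vortex soliton of frequency $\omega>0$ and spin $m\in\N$ is a
solution $e^{i(\omega t+m\theta)}\phi(r)$, written in polar coordinates. We
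deal with positive profiles $\phi=\phi_{\omega,m}$, that is, with positive
solutions of
\begin{equation}
\label{eq:B}
\left\{
\begin{aligned}
&\phi''+\frac1r\phi'-V\phi+\phi^p=0\quad\text{for $r>0$},\qquad
V(r)=\omega+\frac{m^2}{r^2},\\
&\phi=O(r^m),\quad \phi'=O(r^{m-1})\quad\text{as $r\to0$},\\
&\phi\to0\quad\text{as $r\to\infty$}.
\end{aligned}\right.
\end{equation}
Existence is due to Iaia and Warchall \cite{IW} and uniqueness to Mizumachi
\cite{Mi1}. We will not use uniqueness.

For $c>0$, the 1D soliton
\begin{equation}
\label{eq:Qc}
Q_c(s)=\left(\frac{(p+1)c}{2}\right)^{\frac1{p-1}}
\sech^{\frac2{p-1}}\left(\frac{(p-1)\sqrt c}{2}s\right)
\end{equation}
solves $Q''-cQ+Q^p=0$ on $\R$. The computations of Pego and Warchall
\cite{PW} indicated that a vortex of large spin is a ring with section $Q_c$.
Mizumachi \cite[Theorem 1]{Mi2} confirmed this by a Liapunov--Schmidt
reduction modelled on Ambrosetti, Malchiodi and Ni \cite{AMN}. We will obtain
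his result in a pointwise form.

\begin{theorem}
\label{thm1}
Let $p>1$, $\omega>0$, $\bar r=2m/\sqrt{(p-1)\omega}$ and $c=(p+3)\omega/4$.
There exist $C,\kappa>0$ such that for all large $m$ and all $r>0$,
\begin{equation}
\label{eq:point}
\sum_{i=0}^2\left|\pd_r^i\bigl(\phi_{\omega,m}(r)-Q_c(r-\bar r)\bigr)\right|
\le Cm^{-1}e^{-\kappa|r-\bar r|}.
\end{equation}
Moreover, if $\chi$ is a fixed smooth function with $\chi=0$ for $r\le1$ and
$\chi=1$ for $r\ge2$, then
\begin{equation}
\label{eq:norms}
\|\phi_{\omega,m}-\chi Q_c(\cdot-\bar r)\|_{H^2_r}=O(m^{-1/2}),\qquad
\|\phi_{\omega,m}-Q_c(\cdot-\bar r)\|_{L^\infty}=O(m^{-1}).
\end{equation}
\end{theorem}
\begin{remark}
In \cite{Mi2} a cut-off appears in the proof of the $H^2_r$ estimate but not in
its statement. One is needed, because $r^{-1}Q_c'(r-\bar r)$ is not in $L^2_r$
near $r=0$.
\end{remark}

We turn to stability. Put $u=e^{i\omega t}(e^{im\theta}\phi+v)$ in
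\eqref{eq:NLS}. The linearized equation for $(v,\bar v)$ is generated by
$$
\mathfrak L=i\begin{pmatrix}
\Delta-\omega+\frac{p+1}2\phi^{p-1} & \frac{p-1}2e^{2im\theta}\phi^{p-1}\\[2pt]
-\frac{p-1}2e^{-2im\theta}\phi^{p-1} & -\Delta+\omega-\frac{p+1}2\phi^{p-1}
\end{pmatrix},\qquad D(\mathfrak L)=H^2(\R^2;\C^2).
$$
The vortex is \emph{linearly unstable} if $\mathfrak L$ has an eigenvalue with
positive real part. We say that \emph{the mode $j\in\Z$ is unstable} if such an
eigenvalue has an eigenfunction of the form
\begin{equation}
\label{eq:mode}
\bigl(e^{i(j+m)\theta}y_+(r),\;e^{i(j-m)\theta}y_-(r)\bigr).
\end{equation}
For $p>3$, every vortex with positive profile is unstable \cite{Mi1}. The main
theorem of \cite{Mi2} (Theorem 2 there) says that large spin forces instability
for every $p>1$, including the range $p<3$ in which the ground state is stable
\cite{CL}. Our purpose is to prove it simply. The proof also bounds the growth
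rate from below.

\begin{theorem}
\label{thm2}
Let $p>1$. There exist $m_*\in\N$ and $\gamma>0$ such that for every
$\omega>0$ and $m\ge m_*$, the vortex soliton
$e^{i(\omega t+m\theta)}\phi_{\omega,m}$ is linearly unstable, and
$\mathfrak L$ has an eigenvalue $\lambda$ with $\Re\lambda\ge\gamma\omega$.
\end{theorem}
\begin{corollary}
\label{cor3}
Let $p>1$ and let $I\subset(0,(p+3)/2)$ be compact. If $m$ is large, every mode
$j$ with $j/m\in I$ is unstable. In particular, there are unstable modes $j_m$
with $1\ll j_m\ll m$, that is, with $j_m\to\infty$ and $j_m/m\to0$.
\end{corollary}

\begin{remark}
As was recognized in \cite{Mi2}, the mechanism is the transverse instability of
the line soliton, which goes back to Zakharov and Rubenchik \cite{ZR}. The proof
in \cite{Mi2} works with long waves, $j/m\to0$. It follows four small eigenvalues
issuing from the generalized kernel of the 1D problem. This requires the rates
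in Theorem \ref{thm1} and the restriction $p<5$, and larger $p$ are covered by an
earlier theorem. We keep the wavelength comparable to the width of the ring.
The unstable eigenvalue then stays away from the imaginary axis, and convergence
without a rate is enough. Our argument does not prescribe how $j_m/m$ tends to
zero in Corollary \ref{cor3}, whereas \cite{Mi2} takes $j$ to be a power of $m$.
\end{remark}
\begin{remark}
The tools are known. The function $r^{2-2a}E$ of Lemma \ref{lem:P}, with the
argument for its positivity, comes from the uniqueness theory for radial
solutions. It is a case of the generalized Pohozaev function of Shioji and
Watanabe \cite{SW}; see also \cite{Y,KT,BO}. Lemma \ref{lem:line} is a form of
the result of \cite{ZR}, and Rousset and Tzvetkov \cite{RT} have shown in general
how to deduce transverse instability from a negative direction of a self-adjoint
operator. The Birman--Schwinger reduction and the operator form of Hurwitz's
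theorem are standard. For $p=3$, a formal and numerical study of the modes with
$j$ comparable to $m$ is in \cite{CHCK}.
\end{remark}

The paper is arranged as follows. Section \ref{sec:2} identifies the limit of
the profile, and Section \ref{sec:3} proves Theorem \ref{thm2}. These two
sections contain the whole proof of instability. Section \ref{sec:4} is needed
only for Theorem \ref{thm1} and Corollary \ref{cor3}.

We write $\Delta_r=\pd_r^2+r^{-1}\pd_r$, $L^2_r=L^2((0,\infty),r\,dr)$,
$\|f\|_{H^2_r}=\|(1-\Delta_r)f\|_{L^2_r}$ and $\C_+=\{\Im\zeta>0\}$. The norm
and inner product of $L^2(\R)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and
$\|\cdot\|$ also denotes the operator norm. Throughout,
$$a=\frac2{p+3},\qquad b=\frac2{p+1},\qquad Q=Q_b.$$
Note that $a<1/2$, $b<1$ and $Q(0)=1$.

\section{The limiting profile}
\label{sec:2}
Everything we need about the profile comes from one identity.

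\begin{lemma}
\label{lem:P}
Let $\phi$ be a positive solution of \eqref{eq:B}, and put
$$
E=\Bigl(\phi'+\frac ar\phi\Bigr)^2-\Bigl(V-\frac{a^2}{r^2}\Bigr)\phi^2
+b\phi^{p+1},\qquad R=2\sqrt{\frac{m^2-a^2}{(p-1)\omega}}.
$$
Then $E(r)>0$ for all $r>0$, and
\begin{equation}
\label{eq:balance}
R^2\int_0^\infty r^{-1-2a}\phi^2dr=\int_0^\infty r^{1-2a}\phi^2dr.
\end{equation}
\end{lemma}
\begin{proof}
We have $E=E_0+2a\phi\phi'/r+2a^2\phi^2/r^2$ with
$E_0=\phi'^2-V\phi^2+b\phi^{p+1}$. By \eqref{eq:B},
$$
rE_0'=-2\phi'^2+\frac{2m^2}{r^2}\phi^2,\qquad
r\Bigl(\frac{\phi\phi'}r\Bigr)'=\phi'^2-\frac2r\phi\phi'+V\phi^2-\phi^{p+1}.
$$
In $rE'+(2-2a)E$ the terms in $\phi'^2$ and $\phi\phi'$ cancel, and so do those
in $\phi^{p+1}$ because $(1-a)b=a$. What remains is
$$
\bigl(r^{2-2a}E\bigr)'=a(p-1)\omega\,r^{1-2a}\Bigl(\frac{R^2}{r^2}-1\Bigr)\phi^2.
$$
Thus $r^{2-2a}E$ increases strictly on $(0,R)$ and decreases strictly on
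$(R,\infty)$. It tends to $0$ as $r\to0$ by \eqref{eq:B}. It also tends to $0$ as
$r\to\infty$, since $\phi$ and $\phi'$ decay exponentially (compare $\phi$ with
$e^{-\sqrt{\omega/2}\,r}$ and integrate the equation). Both claims follow.
\end{proof}

The scaling $\phi\mapsto\ell^{2/(p-1)}\phi(\ell\,\cdot)$ multiplies $\omega$ and
the eigenvalues of $\mathfrak L$ by $\ell^2$, and leaves $m$ and $j$ unchanged.
We use it to fix the height of the profile instead of its frequency. From now on
$m$ tends to infinity through an arbitrary infinite subset of $\N$, and $\phi_m$
is an arbitrary positive solution of \eqref{eq:B}, with some frequency
$\omega_m>0$, such that
$$\max\phi_m=\phi_m(r_m)=1.$$
We set $c_m=\omega_m+m^2/r_m^2$, and $\phi_m(r)=0$ for $r\le0$.

\begin{proposition}
\label{prop:limit}
For large $m$, the function $\phi_m$ increases on $(0,r_m)$ and decreases on
$(r_m,\infty)$, and we have $\omega_m\le1$ and $r_m\ge m$. As $m\to\infty$,
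$$c_m\to b\quad\text{and}\quad \phi_m(r_m+\cdot)\to Q\quad
\text{uniformly on $\R$.}$$
\end{proposition}
\begin{proof}
Let $1-m^{-2}\ge b$. At a critical point of $\phi_m$, the inequality $E>0$ gives
$$b\phi_m^{p-1}>V-\frac{2a^2}{r^2}\ge(1-m^{-2})V\ge bV,$$
so that $\phi_m''=(V-\phi_m^{p-1})\phi_m<0$. Every critical point is therefore a
strict local maximum, and $r_m$ is the only one. At $r_m$ the same inequality
gives $c_m<b/(1-m^{-2})\le1$. Hence $\omega_m\le1$, $r_m\ge m$ and
$\limsup c_m\le b$.

Take a subsequence along which $c_m\to c_\infty\in[0,b]$. Then
$1/(r_m+s)\to0$ and $V(r_m+s)\to c_\infty$ locally uniformly in $s$. By
continuous dependence, $\phi_m(r_m+\cdot)$ converges locally uniformly to the
solution of
$$q''=c_\infty q-|q|^{p-1}q,\qquad q(0)=1,\quad q'(0)=0.$$
In particular $0\le q\le1$, and conservation of energy reads
$$q'^2=(b-c_\infty)(1-q^2)+b(q^2-q^{p+1}).$$
If $c_\infty<b$, the right side is positive for $0\le q<1$. Since $q''(0)<0$,
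the solution would reach $0$ in finite time with nonzero slope and become
negative. So $c_\infty=b$ and $q=Q$, whatever the subsequence. The convergence
is uniform on $\R$ because $\phi_m$ is monotone on each side of $r_m$ and $Q$
vanishes at infinity.
\end{proof}

\section{Instability of vortex solitons}
\label{sec:3}
Let $k_*^2=(p-1)(p+3)b/4$, $k_*>0$. In this section $j=j_m$ is a sequence of
integers with
\begin{equation}
\label{eq:k}
j_m/r_m\to k\in(0,k_*).
\end{equation}

We first rewrite the eigenvalue problem. The operator
$-\Delta+\omega_m-\phi_m^{p-1}$ is self-adjoint on $L^2(\R^2)$ with domain
$H^2(\R^2)$. Its restriction to the functions $e^{in\theta}y(r)$ is a
self-adjoint operator $H_n=H_{-n}$ acting on $y\in L^2_r$. Put
$$
A_m^\pm=H_{m\pm j}\mp\frac{2mj}{r_m^2},\qquad
W_m=\Bigl(\frac{p-1}2\phi_m^{p-1}\Bigr)^{1/2},\qquad
\zeta=i\lambda-\frac{2mj}{r_m^2}.
$$
Then $\Im\zeta=\Re\lambda$. The function \eqref{eq:mode} belongs to the kernel of
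$\mathfrak L-\lambda$ exactly when
\begin{equation}
\label{eq:system}
(A_m^+-\zeta)y_+=(A_m^-+\zeta)y_-=W_m^2(y_++y_-).
\end{equation}
For $\zeta\in\C_+$, define
$$K_m(\zeta)=W_m\left\{(A_m^+-\zeta)^{-1}+(A_m^-+\zeta)^{-1}\right\}W_m.$$
This operator is analytic in $\zeta$. It is compact by Rellich's theorem, since
$W_m$ vanishes at infinity. If $K_m(\zeta)f=f\ne0$, then
$y_\pm=(A_m^\pm\mp\zeta)^{-1}W_mf$ satisfy $W_m(y_++y_-)=f$, and so give a nonzero
solution of \eqref{eq:system}. Thus \emph{the mode $j$ is unstable, with growth
rate $\Im\zeta$, if $1-K_m(\zeta)$ is not invertible for some $\zeta\in\C_+$.}

To let $m\to\infty$, we identify $L^2_r$ with $L^2(-r_m,\infty)$ by the unitary
map $y\mapsto r^{1/2}y$, $s=r-r_m$. We extend $A_m^\pm$ and $W_m$ by zero on
$L^2(-\infty,-r_m)$, so that all operators act on $L^2(\R)$. On $s>-r_m$ we then
have $A_m^\pm=-\pd_s^2+U_m^\pm$, where
$$
U_m^\pm(s)=\omega_m+\frac{(m\pm j)^2-\frac14}{(r_m+s)^2}\mp\frac{2mj}{r_m^2}
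-\phi_m(r_m+s)^{p-1}.
$$
By Proposition \ref{prop:limit} and \eqref{eq:k}, both $U_m^+$ and $U_m^-$
converge locally uniformly to $b+k^2-Q^{p-1}$, and $W_m$ converges uniformly to
$W=(\frac{p-1}2Q^{p-1})^{1/2}$. Accordingly, let
\begin{gather*}
A=-\pd_s^2+b+k^2-Q^{p-1},\qquad D(A)=H^2(\R),\\
K(\zeta)=W\left\{(A-\zeta)^{-1}+(A+\zeta)^{-1}\right\}W.
\end{gather*}
Again $K$ is analytic and compact on $\C_+$, and
$\|K(\zeta)\|\le(p-1)/\Im\zeta$.

\begin{lemma}
\label{lem:line}
There exists $\tau>0$, depending only on $p$ and $k$, such that $1$ is an
eigenvalue of $K(i\tau)$.
\end{lemma}
\begin{proof}
Since $AQ=k^2Q$, we have $((A-k^2)g,g)=\int Q^2|(g/Q)'|^2ds$ for
$g\in C_0^\infty(\R)$. Hence $A\ge k^2$, and
$$K(i\tau)=2WA(A^2+\tau^2)^{-1}W$$
is a nonnegative compact operator which is norm continuous in $\tau\ge0$. Its
norm is an eigenvalue and tends to $0$ as $\tau\to\infty$. By the intermediate
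value theorem it suffices to show that $\|K(0)\|>1$.

Let $g=Q^{(p+1)/2}$. From $Q''=bQ-Q^p$ and $Q'^2=b(Q^2-Q^{p+1})$ we get
$g''=(b+k_*^2-pQ^{p-1})g$, that is, $(A-2W^2)g=(k^2-k_*^2)g$. As $k<k_*$,
\[
\|K(0)\|=2\|WA^{-1/2}\|^2\ge\frac{2\|Wg\|^2}{(Ag,g)}>1.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:conv}
$\|K_m(\zeta)-K(\zeta)\|\to0$ locally uniformly in $\zeta\in\C_+$.
\end{lemma}
\begin{proof}
Fix a sign and $\zeta\notin\R$, and let
$D_m(\zeta)=(A_m^\pm-\zeta)^{-1}-(A-\zeta)^{-1}$, so that
$\|D_m(\zeta)\|\le2/|\Im\zeta|$. For $g\in C_0^\infty(\R)$ and large $m$,
$$D_m(\zeta)(A-\zeta)g=(A_m^\pm-\zeta)^{-1}(A-A_m^\pm)g\to0.$$
The functions $(A-\zeta)g$ are dense, so $D_m(\zeta)\to0$ strongly. The same holds
for $D_m(\zeta)^*=D_m(\bar\zeta)$.

Let $f_m$ be any bounded sequence in $L^2(\R)$. By the strong convergence of the
adjoints, $D_m(\zeta)f_m\to0$ weakly. The functions $(A_m^\pm-\zeta)^{-1}f_m$ and
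$(A-\zeta)^{-1}f_m$ are bounded in $L^2(\R)$. On each bounded interval they solve,
for large $m$, second order equations with uniformly bounded potentials, so they
are bounded in $H^2$ there. By Rellich's theorem $D_m(\zeta)f_m\to0$ in
$L^2_{\rm loc}$, and hence $WD_m(\zeta)f_m\to0$ in $L^2(\R)$. This proves that
$\|WD_m(\zeta)\|\to0$.

Since $W_m\to W$ uniformly, $\|K_m(\zeta)-K(\zeta)\|\to0$ for each
$\zeta\in\C_+$. The convergence is locally uniform because
$\|K_m'(\zeta)\|\le(p-1)/(\Im\zeta)^2$.
\end{proof}

\begin{proposition}
\label{prop:unstable}
Assume \eqref{eq:k}. For all large $m$, the mode $j_m$ of $\phi_m$ is unstable,
with an eigenvalue $\lambda_m$ such that $\Re\lambda_m\ge\tau/2$.
\end{proposition}
\begin{proof}
The analytic Fredholm theorem \cite[Theorem VI.14]{RS} states that if $K$ is an
analytic family of compact operators on a connected open set and $1-K$ is
invertible at one point, then $1-K$ is invertible outside a discrete set. It
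applies here, since $\|K(\zeta)\|<1$ when $\Im\zeta$ is large. So there is a
closed disc $B$, with center $i\tau$ and radius at most $\tau/2$, such that $1-K$
is invertible on $\pd B$. By Lemma \ref{lem:conv},
$\|(1-K_m)^{-1}\|\le C$ on $\pd B$ for large $m$.

Suppose that $1-K_m$ is invertible on all of $B$ for infinitely many $m$. For
these $m$ the maximum modulus principle gives $\|(1-K_m(i\tau))^{-1}\|\le C$.
Taking $f\ne0$ with $K(i\tau)f=f$, we obtain
$$\|f\|\le C\|(K(i\tau)-K_m(i\tau))f\|\to0,$$
a contradiction. Thus for every large $m$ the operator $1-K_m(\zeta)$ fails to be
invertible at some $\zeta\in B$, and there $\Im\zeta\ge\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $j_m$ be the integer part of $k_*r_m/2$. Since $r_m\to\infty$, \eqref{eq:k}
holds with $k=k_*/2$, and Proposition \ref{prop:unstable} applies. The sequence
$\phi_m$ was arbitrary, so the threshold for $m$ depends only on $p$. Scaling back
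to the frequency $\omega$ turns $\lambda_m$ into $\omega\lambda_m/\omega_m$. As
$\omega_m\le1$, the theorem holds with $\gamma=\tau/2$.
\end{proof}

\section{The radius of the ring and the rate of convergence}
\label{sec:4}
We keep the normalization of Section \ref{sec:2} and take $m$ large. We write
$\phi=\phi_m$, $s=r-r_m$ and $\rho=r/r_m$. The positive constants $C$ and $\kappa$
are independent of $m$ and may change from line to line. In this notation
\eqref{eq:balance} becomes
\begin{equation}
\label{eq:ratio}
\frac{R^2}{r_m^2}=\frac{\int\rho^{1-2a}\phi^2ds}{\int\rho^{-1-2a}\phi^2ds},
\qquad R^2=\frac{4(m^2-a^2)}{(p-1)\omega_m},
\end{equation}
where the integrals are over $s>-r_m$. Fix $L>0$ with $pQ(L)^{p-1}<b/2$.

\begin{lemma}
\label{lem:decay}
We have $\omega_m\to4b/(p+3)$, $m^2/r_m^2\to(p-1)b/(p+3)$, and
\begin{equation}
\label{eq:decay}
\phi\le C\min(1,\rho^2)e^{-\kappa|s|}\quad\text{for all $r>0$.}
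\end{equation}
\end{lemma}
\begin{proof}
At any point where $\phi^{p-1}/V\le1/2$, the inequalities $E>0$ and
$a/r\le\sqrt V/m$ give
\begin{equation}
\label{eq:log}
\frac{|\phi'|}{\phi}\ge\left(\sqrt{\tfrac12-m^{-2}}-m^{-1}\right)\sqrt V
\ge\frac12\sqrt V.
\end{equation}
By Proposition \ref{prop:limit}, $\phi^{p-1}/V<1/2$ at $s=\pm L$. This quotient
is increasing for $s<0$. For $s\ge L$, as long as it is at most $1/2$, its
logarithmic derivative is at most $-(p-1)m/(2r)+2/r<0$. Hence \eqref{eq:log}
holds for all $|s|\ge L$.

For $s\le0$ we have $\sqrt V\ge(\sqrt{c_m}+m/r)/2$. So $\phi'/\phi\ge\kappa+2/r$
for $s\le-L$, and \eqref{eq:decay} follows for $s\le0$. For $s\ge0$ we have
$\sqrt V\ge\sqrt{c_m}\,r_m/r$, so that, by Bernoulli's inequality,
$$\phi\le C\rho^{-\kappa r_m}\le C(1+\kappa s/2)^{-2}.$$
By dominated convergence, both integrals in \eqref{eq:ratio} tend to $\|Q\|^2$.
Thus $R/r_m\to1$, that is, $m^2/r_m^2=(1+o(1))(p-1)\omega_m/4$. Together with
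$c_m\to b$, this gives the two limits. In particular $V\ge\omega_m$ is bounded
away from zero, and \eqref{eq:log} yields \eqref{eq:decay} for $s\ge0$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
If the first claim failed, there would be modes $j_m$, for infinitely many $m$,
which are not unstable and satisfy $j_m/m\to\delta\in I$. By Lemma
\ref{lem:decay},
$$\frac{j_m}{r_m}\to\delta\sqrt{\frac{(p-1)b}{p+3}}=\frac{2\delta}{p+3}k_*
\in(0,k_*),$$
which contradicts Proposition \ref{prop:unstable}. For the second claim, choose
an increasing sequence $m_n\ge n^2$ such that the first holds for
$I=[1/(2n),1/n]$ and $m\ge m_n$. For $m_n\le m<m_{n+1}$, let $j_m$ be the integer
part of $m/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first show that $\phi$ solves the 1D equation up to a small error. By
\eqref{eq:B} and \eqref{eq:decay},
\begin{equation}
\label{eq:lap}
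|\Delta_r\phi|\le Ce^{-\kappa|s|}.
\end{equation}
Integrating $(r\phi')'=r\Delta_r\phi$ from $0$ if $s\le0$, and from $\infty$ if
$s\ge0$, we get $|\phi'|/r\le C(1+r)^{-1}e^{-\kappa|s|}$. Moreover
$$m\le r_m\le(1+r)(1+|s|),\qquad |V-c_m|\min(1,\rho^2)\le2|s|/m.$$
Therefore, with a smaller $\kappa$,
$$\phi''-c_m\phi+\phi^p=-\phi'/r+(V-c_m)\phi=O(m^{-1}e^{-\kappa|s|}).$$
Multiplying by $2\phi'$ and integrating over $s>0$ gives $c_m-b=O(m^{-1})$.

It follows that $\psi(s)=\phi(r_m+s)-Q(s)$ satisfies
$$-\psi''+(b-P)\psi=O(m^{-1}e^{-\kappa|s|}),\qquad\psi(0)=\psi'(0)=0,$$
where $P=p\int_0^1(Q+\sigma\psi)^{p-1}d\sigma$. Here $0\le P\le p$, and
$P\le b/2$ for $|s|\ge L$. On $[-L,L]$, Gronwall's inequality gives
$\psi=O(m^{-1})$. On $(L,\infty)$ and $(-r_m,-L)$ we apply the maximum principle
with the barrier $Cm^{-1}e^{-\kappa|s|}$, taking $\kappa^2\le b/4$. The barrier
dominates at $s=-r_m$, where $|\psi|=Q(r_m)\le Ce^{-\sqrt b\,r_m}$. This bounds
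$\psi$. The equation then bounds $\psi''$, and interpolation on unit intervals
bounds $\psi'$:
\begin{equation}
\label{eq:psi}
|\psi|+|\psi'|+|\psi''|\le Cm^{-1}e^{-\kappa|s|}\quad\text{for $s>-r_m$.}
\end{equation}

Next we locate $r_m$. Since $Q$ is even, \eqref{eq:psi} gives
$\int s\phi^2ds=O(m^{-1})$. For $\beta=\pm1-2a$ we have
$$\rho^\beta=1+\beta s/r_m+O\bigl(m^{-2}s^2\max(1,\rho^{-2})\bigr).$$
By \eqref{eq:decay}, both integrals in \eqref{eq:ratio} therefore equal
$\int\phi^2ds+O(m^{-2})$, and $r_m=R(1+O(m^{-2}))$. Let $\bar r$ and $c$ be the
numbers in Theorem \ref{thm1} for the frequency $\omega_m$. Then
$$r_m=\bar r+O(m^{-1}),\qquad
c=\omega_m+\frac{m^2}{\bar r^2}=c_m+O(m^{-2})=b+O(m^{-1}).$$
By \eqref{eq:Qc}, we may thus replace $Q(r-r_m)$ by $Q_c(r-\bar r)$ in
\eqref{eq:psi}. This is \eqref{eq:point} for the frequency $\omega_m$. Since
$\omega_m$ has a positive limit, scaling back to $\omega$ changes only the
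constants in \eqref{eq:point} and \eqref{eq:lap}.

The $L^\infty$ bound in \eqref{eq:norms} is immediate. On $r\ge2$,
\eqref{eq:point} bounds the square of the $H^2_r$ norm by
$Cm^{-2}\int_0^\infty e^{-2\kappa|r-\bar r|}r\,dr=O(m^{-1})$. On $r\le2$, the
functions $(1-\Delta_r)\phi_{\omega,m}$ and
$(1-\Delta_r)(\chi Q_c(\cdot-\bar r))$ are exponentially small in $m$, by
\eqref{eq:point}, \eqref{eq:lap} and \eqref{eq:Qc}. This proves
\eqref{eq:norms}.
\end{proof}

\end{document}
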